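\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\ed}{\eps_{\mathrm{dist}}}
\newcommand{\dHH}{\mathrm{d}_{\mathrm{HH}}^{(\ed)}}
\newcommand{\dtor}{\mathrm{d}_{\mathrm{tor}}}
\newcommand{\Ball}{\mathrm{Ball}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\poly}{poly}

\title{The optimal tradeoff between bandlimit and noise\\ for heavy hitter recovery from Fourier measurements}
\author{Claude}
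\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the recovery of an arbitrary probability distribution on the torus $[0,1)^d$ from noisy Fourier coefficients of total degree at most $T$. Chen, De, Huang, Nadimpalli, Servedio and Yang introduced \emph{heavy hitter} recovery, which asks for the mass of every small ball, up to an error $\eps$ in mass and $\ed$ in radius. They showed that it is possible with $T=O(\sqrt d\log(1/\eps)/\ed)$ and noise $\eps\, d^{-O(T)}$.

We determine the whole tradeoff between bandlimit and noise. Put
\[
\Gamma=\log(1/\eps)+\frac{d\log^{3/2}(1/\eps)}{\ed\, T}.
\]
\begin{itemize}
\item Bandlimit $\Omega(\sqrt d\log(1/\eps)/\ed)$ is necessary even without noise. At every bandlimit above a constant multiple of this one, the largest tolerable noise is $e^{-\Theta(\Gamma)}$, with absolute constants in the exponent.
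\item Only $d\log(2d/\ed)\cdot e^{O(\Gamma)}$ coefficients are needed, and for $\eps\ge2^{-d}$ this is optimal up to a polynomial. For fixed $\eps$ and $\ed$, a set of $\Theta(d\log d)$ coefficients of degree at most $d$, known to constant accuracy, is enough.
\item The optimal tradeoff is attained by an algorithm. For fixed $\eps$ and $\ed$ it runs in time $(d\,e^{d/T})^{O(1)}$, which is polynomial in $d$ once $T\ge d/\log d$.
\end{itemize}
\end{abstract}

\section{Introduction}

How much noisy, low-frequency information is needed to find the places where a high-dimensional distribution is concentrated? This paper answers the question for distributions on which no structural assumption is made. We first recall the problem and what is known about it, and then state our results in Section~\ref{sec:results}.

\subsection{Background on heavy hitter recovery}

Let $D$ be an unknown distribution on $\T^d=[0,1)^d$, with Fourier coefficients $\wh D(\ell)=\int e^{2\pi\ii\ell\cdot x}\,dD(x)$. We have access to numbers $\wt D(\ell)$ such that
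\[
|\wt D(\ell)-\wh D(\ell)|\le\kappa\qquad\text{for all }\ell\in\Lambda_T:=\{\ell\in\Z^d:\|\ell\|_1\le T\}.
\]
The positive integer $T$ is the \emph{bandlimit} and $\kappa$ is the \emph{noise level}. The classical theory of super-resolution \cite{CF14,Moi15,HK15} treats the case in which $D$ consists of well-separated spikes. Chen, De, Huang, Nadimpalli, Servedio and Yang \cite{CDH} allowed $D$ to be arbitrary. They proved that recovery in Wasserstein distance then has a cost exponential in $d$, and they proposed the following weaker goal. Balls are closed and are taken in the Euclidean toroidal metric $\dtor$.

\begin{definition}[Heavy hitter distance \cite{CDH}]
For $0<\ed<1$, $\dHH(D_1,D_2)$ is the least $\eps\ge0$ such that
\[
D_1(\Ball(x,\tau))\le D_2(\Ball(x,\tau+\ed))+\eps
\]
for all $x\in\T^d$ and $0\le\tau\le\ed$, and the same holds with $D_1,D_2$ exchanged.
\end{definition}

Throughout the paper $d\ge1$, $0<\eps\le1/4$ and $0<\ed<1$. We write
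\[
L:=\ln(1/\eps),\qquad T_0:=\frac{\sqrt d\,L}{\ed},\qquad \Gamma:=L+\frac{d\,L^{3/2}}{\ed\,T}.
\]
Call a set $\Lambda\subseteq\Z^d$ \emph{$\kappa$-sufficient} if any two distributions whose Fourier coefficients differ by at most $\kappa$ on $\Lambda$ satisfy $\dHH(D_1,D_2)\le\eps$. Given the coefficients on such a set with noise $\kappa/2$, any distribution consistent with the data is a correct answer.

The main theorem of \cite{CDH} says that $\Lambda_T$ is $\eps\,d^{-O(T)}$-sufficient for some $T=O(T_0)$. The lower bound in \cite{CDH} takes $\ed=0.49$ and $2^{-d/3}<\eps<1/170$. It says that $\Lambda_T$ is not $\kappa$-sufficient when $T\le c\sqrt{d/L}$, for some $\kappa=2^{-\Omega(\sqrt{dL})}$.

\subsection{This work: every bandlimit and every scale}

These two bounds differ by a factor $L^{3/2}/\ed$ in the bandlimit and by a factor $\sqrt L\log d/\ed$ in the exponent of the noise. The lower bound also leaves open what can be done with exact data or with a larger bandlimit, and how many coefficients must actually be read. We therefore ask:
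\begin{quote}
For each bandlimit $T$, what is the largest tolerable noise, and how many measurements are needed?
\end{quote}

\noindent\textbf{Related work.}
The nearest analogue of our tradeoff is the one between degree and weight for polynomials that approximate OR on the Boolean cube \cite{STT12,BMTW19,HV19}. Huang and Viola \cite{HV19} show that degree $O(T)$ and weight $2^{O(dL/T)}$ suffice when $T\ge\sqrt{dL}$, and that this is tight for $T=(1-\Omega(1))d$. On the torus, both the threshold and the exponent turn out to be larger by a factor $\sqrt L/\ed$.

Approximating a kernel by randomly sampled frequencies goes back to Rahimi and Recht \cite{RR07}, and it underlies the sketching of distributions in \cite{GBKT17}. Our algorithm uses kernel herding \cite{CWS10}, each step of which maximizes a difference of kernel density estimates. For an explicitly given point set, maximizing such an estimate is studied in \cite{LLM19}. Here only Fourier data are available. We adapt the strategy that Bakshi et al.\ \cite{BBK24} use to learn the closest product state: extend a small cover one coordinate at a time, and search locally in a subspace of low dimension.

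\subsection{Our results}\label{sec:results}

\subsubsection{The tradeoff}

Our positive result holds at every bandlimit of order at least $T_0$.

\begin{theorem}[Informal version of Theorem~\ref{thm:upper}]\label{thm:informal}
If $T\ge CT_0$, then heavy hitter recovery is possible from $d\ln(2d/\ed)\cdot e^{O(\Gamma)}$ coefficients of degree at most $T$, each known to within $e^{-O(\Gamma)}$.
\end{theorem}

At $T=\Theta(T_0)$ the exponent of the noise is $O(\sqrt{dL}+L)$, against $O(\sqrt d\log d\cdot L/\ed)$ in \cite{CDH}. It no longer depends on the scale $\ed$. Once $T$ also exceeds $d\sqrt L/\ed$, noise $\eps^{O(1)}$ can be tolerated in every dimension.

Our negative result matches all three parameters.

\begin{theorem}[Lower bounds]\label{thm:lower}
There is an absolute constant $c>0$ such that the following hold whenever $\ed\le0.49\sqrt d$.
\begin{itemize}
\item[(a)] If $T\le T_0/40$, then $\Lambda_T$ is not $0$-sufficient.
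\item[(b)] For every $T$, the set $\Lambda_T$ is not $e^{-c\Gamma}$-sufficient.
\item[(c)] Every $0$-sufficient set $\Lambda\subseteq\Lambda_T$ has $|\Lambda|\ge c\,d\ln(2d/\ed)$. If $\eps\ge2^{-d}$, then also $|\Lambda|\ge c\,e^{c\Gamma}$.
\end{itemize}
\end{theorem}

The condition $\ed\le0.49\sqrt d$ is automatic for $d\ge5$. Some condition of this kind is necessary, because the torus has diameter $\sqrt d/2$. The restriction on $\eps$ in (c) cannot simply be dropped either: for fixed $d$ and $\ed$ and $T=\Theta(T_0)$, the entire set $\Lambda_T$ has size $L^{O(1)}$.

\begin{remark}
Although $\dHH$ is not a metric, Theorem~\ref{thm:lower} does rule out recovery. Every pair that we construct satisfies $D_1(\{x\})>D_2(\Ball(x,\ed))+\eps$ for some $x$. A distribution within heavy hitter distance $\eps$ of both $D_1$ and $D_2$ would force $D_1(\{x\})\le D_2(\Ball(x,2\ed))+2\eps$. So it is enough to apply the theorem with $2\eps$ and $2\ed$, whenever these are in range.
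\end{remark}

\subsubsection{An algorithm}

The heavy hitter results of \cite{CDH} are information-theoretic. We reach the same optimal parameters algorithmically.

\begin{theorem}[Algorithm]\label{thm:alg}
There are an absolute constant $C$ and a randomized algorithm with the following guarantee. Let $T\ge CT_0$ and $\kappa\le e^{-C\Gamma}$. Given query access to $\wt D$ on $\Lambda_T$, the algorithm outputs a distribution $D'$ on $\eps^{-O(1)}$ points such that $\dHH(D,D')\le\eps$ with probability at least $0.99$. Its running time is
\[
e^{O(\Gamma)}\cdot(2d/\ed)^{\poly(1/\eps)}.
\]
\end{theorem}

The following table shows the results for fixed $\eps$ and $\ed$ and large $d$. The column of coefficients is information-theoretic; the algorithm may make more queries.

\begin{center}
\begin{tabular}{lcccc}
\toprule
 & Bandlimit & Noise & Coefficients & Time\\
\midrule
\cite{CDH} & $O(\sqrt d)$ & $e^{-O(\sqrt d\log d)}$ & $e^{O(\sqrt d\log d)}$ & not given\\
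This work & $C\sqrt d$ & $e^{-\Theta(\sqrt d)}$ & $e^{\Theta(\sqrt d)}$ & $e^{O(\sqrt d)}$\\
This work & $C\sqrt d\le T\le d$ & $e^{-\Theta(d/T)}$ & $(d\,e^{d/T})^{\Theta(1)}$ & $(d\,e^{d/T})^{O(1)}$\\
This work & $T\ge d$ & $\Theta(1)$ & $\Theta(d\log d)$ & $d^{O(1)}$\\
\bottomrule
\end{tabular}
\end{center}

The results of \cite{CDH} are summarized there by saying that about $\exp(\sqrt d)$ coefficients are necessary and sufficient. The table shows that this count is right at the smallest feasible bandlimit, and that it falls rapidly above it. We do not determine the absolute constants in our bounds, and we do not know the best dependence of the running time on $\eps$.

\subsection{Techniques}

\subsubsection{The positive result}

As in \cite{CDH}, we test the distributions against a bump function. The effect of noise is controlled by the sum of the absolute values of its Fourier coefficients, so we aim to keep that sum small.

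We start from Gaussian-like product kernels of width at least about $\ed/\sqrt L$. Each is an average of characters whose frequencies have entries up to about $\sqrt L/\ed$, so the degree can be as large as $d\sqrt L/\ed$. To lower it, we keep each entry of the frequency with probability $t$ and replace it by zero otherwise. The bandlimit allows rates $t$ up to $\rho\approx\ed T/(d\sqrt L)$.

The thinned kernel is a polynomial in $t$ that is bounded by $1$ on the complex disc $|t-1|\le1$. This lets us extrapolate from $[0,\rho]$ to $t=1$ with error $e^{-\Theta(L)}$ and total weight $e^{O(L/\rho)}$. The quantity $L/\rho$ is the second term of $\Gamma$.

\subsubsection{The negative result}

We extrapolate in the opposite direction. Take a family of distributions $P_t$ in which $P_0$ is a spike and $P_t$ lies far from the origin for $t\in[a,b]$. Chebyshev interpolation expresses the low-degree coefficients of $P_0$ through those of the distant members. Separating the positive and negative weights gives the hard pair. This method is familiar from moment matching \cite{WY19}, and \cite{CDH} also use mixtures of product distributions.

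The choice of family is what makes the bounds sharp. For the bandlimit we move along the diagonal of the torus. For the noise we move a random set of coordinates by $\pm\ed/\sqrt{32L}$.

\subsection{Connections with population recovery}

Thinning a frequency is dual to erasing coordinates of a sample. The cost $\eps^{-O(1/\rho)}$ of our extrapolation is the one found in \emph{lossy} population recovery with retention probability $\rho$ \cite{MS13,PSW17,DOS20}, and the use of bounded analytic functions on a disc comes from that literature. Searching coordinate by coordinate is also standard there \cite{DRWY12}. The recovery of spikes from erased samples has a cost independent of $d$ at fixed $\rho$, and this explains why the dimension enters our noise bound only through the ratio $d/T$.

\subsection{Organization}

Section~\ref{sec:prelims} fixes notation. Sections~\ref{sec:upper} and~\ref{sec:lower} prove the upper and lower bounds, and Section~\ref{sec:alg} gives the algorithm.

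\section{Preliminaries}\label{sec:prelims}

Distributions are Borel probability measures, and $\delta_x$ is the unit mass at $x$. For a finite signed measure $\mu$ we write $(f*\mu)(x)=\int f(x-y)\,d\mu(y)$. All constants hidden in asymptotic notation in the proofs are absolute.

We have $\dtor(x,0)^2=\sum_i\min\{x_i,1-x_i\}^2$, and hence
\begin{equation}\label{eq:sin}
4\,\dtor(x,0)^2\le\sum_{i=1}^d\sin^2(\pi x_i)\le\pi^2\dtor(x,0)^2 .
\end{equation}
Comparison with the Euclidean ball shows that the volume $V_0$ of $\Ball(0,\ed)$ satisfies
\begin{equation}\label{eq:vol}
V_0\le(2\pi e\,\ed^2/d)^{d/2}.
\end{equation}

For $\lambda>0$ define
\[
\phi_\lambda(y):=e^{-\lambda\sin^2(\pi y)},\qquad G_\lambda(x):=\prod_{i=1}^d\phi_\lambda(x_i).
\]
Let $N^+,N^-$ be independent Poisson variables of mean $\lambda/4$, and let $N=N^+-N^-$. Then $\E e^{2\pi\ii Ny}=\phi_\lambda(y)$. So the Fourier coefficients of $G_\lambda$ are nonnegative and sum to $1$. Also $\E e^{\theta N}=\exp(\frac\lambda2(\cosh\theta-1))$, which gives
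\begin{equation}\label{eq:mgf}
\E e^{\theta|N|}\le2e^{\lambda\theta^2/2}\qquad(0\le\theta\le1).
\end{equation}

\section{An upper bound at every bandlimit}\label{sec:upper}

We now prove the formal version of Theorem~\ref{thm:informal}.

\begin{theorem}\label{thm:upper}
There is an absolute constant $C$ such that, for every $T\ge CT_0$, some set $\Lambda\subseteq\Lambda_T$ with $|\Lambda|\le d\ln(2d/\ed)\,e^{C\Gamma}$ is $e^{-C\Gamma}$-sufficient.
\end{theorem}

\subsection{From balls to product kernels}

Fix
\[
K:=G_{1/(16\ed^2)},\qquad J:=\lceil200\ln(4/\eps)\rceil,\qquad\eta:=3^{-J}\eps/2,
\]
so that $\ln(1/\eta)=\Theta(L)$. The next lemma uses the standard amplifying polynomial, as does \cite{CDH}.

\begin{lemma}\label{lem:kernel}
If $\|K^j*(D_1-D_2)\|_\infty\le\eta$ for $j=1,\dots,J$, then $\dHH(D_1,D_2)\le\eps$.
\end{lemma}

\begin{proof}
Fix $\tau\in[0,\ed]$ and put $\alpha=\exp(-\pi^2\tau^2/(16\ed^2))\ge0.53$. By \eqref{eq:sin}, $K\ge\alpha$ on $\Ball(0,\tau)$. Since $4(\tau+\ed)^2\ge\pi^2\tau^2+4\ed^2$, outside $\Ball(0,\tau+\ed)$ we have $K\le e^{-1/4}\alpha\le\alpha-0.1$. Let
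\[
q(s):=\sum_{k\ge(\alpha-0.05)J}\binom Jk s^k(1-s)^{J-k}.
\]
This is a binomial tail probability. Hoeffding's inequality and $e^{-J/200}\le\eps/4$ give
\[
\mathbf 1_{\Ball(0,\tau)}-\eps/4\ \le\ q(K)\ \le\ \mathbf 1_{\Ball(0,\tau+\ed)}+\eps/4 .
\]
The absolute values of the coefficients of $q$ sum to at most $\sum_k\binom Jk2^{J-k}=3^J$. The constant term integrates to zero against $D_1-D_2$. Thus, for every $x$,
\[
D_1(\Ball(x,\tau))-D_2(\Ball(x,\tau+\ed))\le\big(q(K)*(D_1-D_2)\big)(x)+\eps/2\le3^J\eta+\eps/2=\eps .
\]
The same argument applies with $D_1,D_2$ exchanged.
\end{proof}

\subsection{Approximating the kernels in low degree}

\subsubsection{An extrapolation formula}

We use the classical interpolation formula attached to a Blaschke product. Equally spaced nodes keep its weights small.

\begin{lemma}\label{lem:extrap}
Let $0<\rho\le1/2$ and $n\ge1$, and put $t_j=j\rho/n$ for $1\le j\le n$. There are real numbers $w_1,\dots,w_n$ with $\sum_j|w_j|\le8^n$ such that every complex polynomial $g$ satisfies
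\[
\Big|g(1)-\sum_jw_jg(t_j)\Big|\le e^{-\rho n/2}\max_{|t-1|=1}|g(t)|.
\]
\end{lemma}

\begin{proof}
Let $z_j=1-t_j$ and $B(z)=\prod_j\frac{z_j-z}{1-z_jz}$. Then $|B|=1$ on the unit circle, and $B(0)=\prod_jz_j\le e^{-\rho n/2}$. By the residue theorem,
\[
\frac{B(0)}{2\pi\ii}\oint_{|z|=1}\frac{g(1-z)}{zB(z)}\,dz=g(1)-\sum_jw_jg(t_j),\qquad\text{where }w_j:=-\frac{B(0)}{z_jB'(z_j)}.
\]
This proves the error bound. For the weights, use $B(0)\le z_j$ and $1-z_jz_k\le(j+k)\rho/n$:
\[
|w_j|\le(1-z_j^2)\prod_{k\ne j}\frac{1-z_jz_k}{|z_j-z_k|}\le\prod_{k\ne j}\frac{j+k}{|j-k|}=\frac12\binom{n+j}{j}\binom nj\le4^n\binom nj .
\]
Summing over $j$ finishes the proof.
\end{proof}

\subsubsection{Thinned frequencies}

For $\lambda>0$ and $t\in[0,1]$, define a random frequency $\xi^{\lambda,t}\in\Z^d$ as follows. Put each coordinate into a set $I$ independently with probability $t$. Draw independent Poisson variables $N_i^\pm$ of mean $\lambda/4$. The $i$th entry of $\xi^{\lambda,t}$ is $N_i^+-N_i^-$ if $i\in I$, and is $0$ otherwise. Then
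\begin{equation}\label{eq:thin}
\E e^{2\pi\ii\xi^{\lambda,t}\cdot x}=\prod_{i=1}^d\big(1-t+t\phi_\lambda(x_i)\big).
\end{equation}

\begin{lemma}\label{lem:scheme}
Let $\sigma,H\ge1$ and $T\ge17(\sigma\sqrt{dH}+H)$, and put $W:=\exp(63\sigma dH/T)$. There are finitely many rates $t_j\in(0,1]$ and real weights $w_j$, with $\|w\|_1\le W$, such that:
\begin{itemize}
\item[(i)] $|g(1)-\sum_jw_jg(t_j)|\le e^{-H}\max_{|t-1|=1}|g(t)|$ for every polynomial $g$;
\item[(ii)] $\|w\|_1\cdot\Pr[\|\xi^{\lambda,t_j}\|_1>T]^{1/2}\le e^{-H}$ for every $j$ and every $\lambda\le\sigma^2$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose first that $T\ge6\sigma d$. Use the single rate $1$ with weight $1$, so that (i) is trivial. Put $\theta=\min\{1,T/(\sigma^2d)\}$. Then $\theta T\ge6d$ and $\theta T\ge17H$. By \eqref{eq:mgf} and Markov's inequality,
\[
\Pr[\|\xi^{\lambda,1}\|_1>T]\le2^d e^{d\sigma^2\theta^2/2-\theta T}\le2^de^{-\theta T/2}\le e^{-\theta T/4}\le e^{-2H}.
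\]

Now suppose that $T<6\sigma d$, and put $\rho=T/(12\sigma d)<1/2$. The hypothesis on $T$ gives $\rho d\ge2H/\rho$. Apply Lemma~\ref{lem:extrap} with $n=\lceil2H/\rho\rceil\le2.5H/\rho$. This yields (i), and $\|w\|_1\le8^n\le e^{5.2H/\rho}\le W$. By \eqref{eq:mgf} we have $\E e^{|N|/\sigma}\le2e^{1/2}<4$. So for $t\le\rho$,
\[
\Pr[\|\xi^{\lambda,t}\|_1>T]\le(1+3t)^de^{-T/\sigma}\le e^{3\rho d-12\rho d}\le e^{-18H/\rho}.
\]
The left side of (ii) is therefore at most $e^{(5.2-9)H/\rho}\le e^{-H}$.
\end{proof}

For $\lambda\le\sigma^2$ we obtain a random pair $(A,\xi)$. Choose $j$ with probability $|w_j|/\|w\|_1$, draw $\xi=\xi^{\lambda,t_j}$, and set
\begin{equation}\label{eq:pair}
A:=\operatorname{sgn}(w_j)\,\|w\|_1\cdot\mathbf 1[\xi\in\Lambda_T].
\end{equation}
Thus $|A|\le W$, and $A=0$ unless $\xi\in\Lambda_T$. We claim that
\begin{equation}\label{eq:approx}
\big|\E[Ae^{2\pi\ii\xi\cdot x}]-G_\lambda(x)\big|\le2e^{-H}\qquad\text{for every }x\in\T^d.
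\end{equation}
Let $g(t)$ be the right side of \eqref{eq:thin}, so that $g(1)=G_\lambda(x)$. Each factor of $g(t)$ is a convex combination of $1$ and $1-t$, so $|g(t)|\le1$ when $|t-1|=1$. By (ii), removing the indicator from \eqref{eq:pair} changes the expectation by at most $e^{-H}$. The expectation then equals $\sum_jw_jg(t_j)$, and (i) proves the claim.

\subsection{Proof of Theorem~\ref{thm:upper}}

We may assume that $T\le\lceil CT_0+d\sqrt L/\ed\rceil$, since lowering $T$ to this value at most doubles $\Gamma$. Then $\ln T=O(L+\ln(2d/\ed))$.

Take $\sigma=\sqrt J/(4\ed)\ge1$ and $H=\ln(16/\eta)=O(L)$. We have $\sigma\sqrt{dH}+H=O(T_0)$, so Lemma~\ref{lem:scheme} applies when $C$ is large. It gives
\[
\ln W=O\Big(\frac{dL^{3/2}}{\ed T}\Big)=O(\Gamma).
\]

Fix $j\le J$. Then $K^j=G_\lambda$ with $\lambda=j/(16\ed^2)\le\sigma^2$. Draw $m$ independent copies $(A_s,\xi_s)$ of the pair \eqref{eq:pair}, and let
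\[
p_j(x):=\frac1m\sum_{s=1}^mA_s\cos(2\pi\xi_s\cdot x).
\]
By \eqref{eq:approx}, $\|\E p_j-K^j\|_\infty\le\eta/8$. The function $p_j-\E p_j$ is $4\pi TW$-Lipschitz with respect to the maximum norm. So it changes by at most $\eta/16$ when $x$ is rounded to a grid with $\lceil200TW/\eta\rceil$ points in each coordinate. By Hoeffding's inequality and a union bound over the grid, for some
\[
m=O\big(W^2\eta^{-2}d\ln(200TW/\eta)\big)\le d\ln(2d/\ed)\,e^{O(\Gamma)}
\]
there is an outcome with $|p_j-\E p_j|\le\eta/16$ at every grid point. For this outcome, $\|p_j-K^j\|_\infty\le\eta/4$.

Let $\Lambda\subseteq\Lambda_T$ consist of all the frequencies $\xi_s$ with $A_s\ne0$, over all $j\le J$. Then $|\Lambda|\le Jm$. If $|\wh{D_1}-\wh{D_2}|\le\eta/(2W)$ on $\Lambda$, then
\[
\|K^j*(D_1-D_2)\|_\infty\le2\cdot\frac\eta4+W\cdot\frac{\eta}{2W}=\eta\qquad(1\le j\le J).
\]
Since $\eta/(2W)=e^{-O(\Gamma)}$, Lemma~\ref{lem:kernel} completes the proof. \qed

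\section{Matching lower bounds}\label{sec:lower}

This section proves Theorem~\ref{thm:lower}, so we assume $\ed\le0.49\sqrt d$. Call $(D_1,D_2)$ a \emph{spike pair} if $D_1(\{x\})>D_2(\Ball(x,\ed))+\eps$ for some $x$. Taking $\tau=0$ shows that a spike pair has $\dHH(D_1,D_2)>\eps$.

\subsection{Setup: hiding a spike by interpolation}

Write $\mathsf T_n$ for the Chebyshev polynomial of degree $n$.

\begin{lemma}\label{lem:hide}
Let $0<a<b\le1$ and $n\ge1$. Let $(P_t)_{t\in[0,1]}$ be distributions with $P_0=\delta_0$, and suppose that each $f_\ell(t):=\wh{P_t}(\ell)$ is a real polynomial in $t$. Then there are distributions $D_1,D_2$ such that $D_2$ is a mixture of the $P_t$ with $t\in[a,b]$,
\[
D_1(\{0\})\ge\exp\big(-2n\artanh\sqrt{a/b}\big),
\]
and, for every $\ell$,
\[
|\wh{D_1}(\ell)-\wh{D_2}(\ell)|\le\frac{b^{n+1}}{(n+1)!}\max_{[0,1]}\big|f_\ell^{(n+1)}\big| .
\]
\end{lemma}

\begin{proof}
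Let $t_0<\dots<t_n$ be the points of $[a,b]$ at which $\mathsf T_n\big(\frac{a+b-2t}{b-a}\big)$ takes the values $(-1)^j$. The Lagrange weights for evaluation at $0$ are $w_j=\prod_{k\ne j}t_k/(t_k-t_j)$. They sum to $1$, and $w_j$ has sign $(-1)^j$. Interpolating the shifted Chebyshev polynomial itself gives
\[
\sum_j|w_j|=\mathsf T_n\Big(\frac{b+a}{b-a}\Big)=\cosh\big(2n\artanh\sqrt{a/b}\big).
\]
Let $w_j^\pm$ be the positive and negative parts of $w_j$, and put $Z=\sum_jw_j^+=1+\sum_jw_j^-$. Then $1\le Z\le\sum_j|w_j|$. Define
\[
D_1:=\frac1Z\Big(\delta_0+\sum_jw_j^-P_{t_j}\Big),\qquad D_2:=\frac1Z\sum_jw_j^+P_{t_j}.
\]
We have $D_1(\{0\})\ge1/Z$ and $\wh{D_1}(\ell)-\wh{D_2}(\ell)=\big(f_\ell(0)-\sum_jw_jf_\ell(t_j)\big)/Z$. The remainder formula for Lagrange interpolation gives the last bound.
\end{proof}

\subsection{The bandlimit: proof of part (a)}

For $t\in[0,1]$, choose $y\in[0,1/2]$ with $\sin^2(\pi y)=t$. Let $P_t$ put mass $1/2$ on each of $\pm(y,\dots,y)$. With $k=|\sum_i\ell_i|$,
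\[
f_\ell(t)=\cos(2\pi ky)=\mathsf T_k(1-2t).
\]
This has degree at most $T$ when $\ell\in\Lambda_T$.

Put $\theta=1.01\,\ed/\sqrt d\le0.495$, and apply Lemma~\ref{lem:hide} with $n=T$, $a=\sin^2(\pi\theta)$ and $b=1$. The coefficients of $D_1$ and $D_2$ agree exactly on $\Lambda_T$. The support of $D_2$ lies at distance at least $\theta\sqrt d>\ed$ from the origin.

The function $s\mapsto\artanh(\sin\pi s)$ is convex on $[0,1/2)$. It vanishes at $0$ and is less than $4.85$ at $s=0.495$. Hence $\artanh\sqrt a\le10\,\ed/\sqrt d$. If $T\le T_0/40$, it follows that $D_1(\{0\})\ge e^{-L/2}>\eps$. So $(D_1,D_2)$ is a spike pair. \qed

\subsection{The noise: proof of part (b)}

Put $X:=dL^{3/2}/(\ed T)$, so that $\Gamma=L+X$. Let $c_1:=1/20000$.

\begin{lemma}\label{lem:noise}
Suppose that $T\ge T_0/40$ and $X\ge10^5L$. There are distributions with $D_1(\{0\})\ge2\eps$ and $D_2(\Ball(0,\ed))\le\eps^8$ whose coefficients differ by at most $e^{-c_1X}$ on $\Lambda_T$.
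\end{lemma}

\begin{proof}
Let $h=\ed/\sqrt{32L}<1/2$. Under $P_t$ the coordinates are independent. Each is $0$ with probability $1-t$, and is $h$ or $-h$ with probability $t/2$ each. Then
\[
f_\ell(t)=\prod_i(1-tu_i),\qquad u_i:=1-\cos(2\pi h\ell_i)\in[0,2].
\]
For $\ell\in\Lambda_T$, the inequality $1-\cos s\le|s|$ gives
\[
\sum_iu_i\le2\pi hT\le\frac{2\ed T}{\sqrt L}=\frac{2dL}{X}=:\omega .
\]
Every factor of $f_\ell$ has absolute value at most $1$ on $[0,1]$. So the product rule gives $|f_\ell^{(k)}|\le\omega^k$ there, for every $k$.

Choose
\[
n=\lfloor c_1X\rfloor\ge1,\qquad a=\frac{64L}d,\qquad b=\frac{n+1}{e^2\omega}.
\]
The assumption $T\ge T_0/40$ says that $X\le40\sqrt{dL}$. Since $n+1\le2c_1X$, we get $b\le c_1X^2/(e^2dL)<1$. Moreover,
\[
\frac ab=\frac{128e^2L^2}{(n+1)X}\le\frac{1000L^2}{(n+1)X}\le\frac{1000L^2}{c_1X^2}\le\frac14 .
\]
Thus Lemma~\ref{lem:hide} applies. Using $\artanh s\le1.1s$ for $0\le s\le1/2$, we find
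\[
2n\artanh\sqrt{a/b}\le70L\sqrt{n/X}\le70\sqrt{c_1}\,L\le L/2 .
\]
Hence $D_1(\{0\})\ge\sqrt\eps\ge2\eps$. On $\Lambda_T$ the coefficients differ by at most
\[
\frac{(\omega b)^{n+1}}{(n+1)!}\le\Big(\frac{e\omega b}{n+1}\Big)^{n+1}=e^{-(n+1)}\le e^{-c_1X}.
\]
Finally, a sample from $P_t$ lies in $\Ball(0,\ed)$ exactly when it has at most $32L$ nonzero coordinates. For $t\ge a$ the expected number is at least $64L$. By the Chernoff bound, this event has probability at most $e^{-8L}=\eps^8$.
\end{proof}

We deduce part (b). If $T\le T_0/40$, it follows from (a). If $T>T_0/40$ and $X\ge10^5L$, then $\Gamma\le2X$, and Lemma~\ref{lem:noise} supplies the spike pair.

In the remaining case $\Gamma=O(L)$. Let $z=(1/2,\dots,1/2)$, which lies outside $\Ball(0,\ed)$. Take $D_1=1.5\eps\,\delta_0+(1-1.5\eps)\delta_z$ and $D_2=\delta_z$. This is a spike pair, and all its coefficients differ by at most $3\eps\le e^{-L/5}$. \qed

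\subsection{The number of measurements: proof of part (c)}

Let $\Lambda\subseteq\Lambda_T$ be $0$-sufficient, and put $M=|\Lambda|$. Then $M\ge1$, and $T>T_0/40$ by part (a).

\subsubsection{The dependence on the dimension}

Take a largest set of points $x_1,\dots,x_N$ with pairwise distances greater than $\ed$. We have $N\ge2$. The balls of radius $\ed$ around these points cover the torus, so also $N\ge1/V_0$. By \eqref{eq:vol}, $\ln N=\Omega(d\ln(2d/\ed))$. (Use the second bound when $d/\ed^2\ge300$. Otherwise $d$ and $1/\ed$ are bounded, and the first is enough.)

Let $\Phi(\nu)=(\wh\nu(\ell))_{\ell\in\Lambda}\in\R^{2M}$. Let $\mathcal B$ be the set of differences $\Phi(\nu)-\Phi(\nu')$ for distributions $\nu,\nu'$ on $\{x_1,\dots,x_N\}$. It is the unit ball of a norm on its span, and it contains the $N$ vectors $\Phi(\delta_{x_j})-\Phi(\delta_{x_1})$.

Suppose that $N>9^{2M}$. By the usual volume bound for packings of a unit ball, two of these vectors are within distance $1/4$ in that norm. So for some $j\ne k$ and some $\nu,\nu'$,
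\[
\Phi(\delta_{x_j})-\Phi(\delta_{x_k})=\tfrac14\big(\Phi(\nu)-\Phi(\nu')\big).
\]
Then $\frac45\delta_{x_j}+\frac15\nu'$ and $\frac45\delta_{x_k}+\frac15\nu$ form a spike pair with equal coefficients on $\Lambda$, a contradiction. Hence $M\ge\ln N/(2\ln9)$, which is the first assertion of (c).

\subsubsection{The dependence on $\Gamma$}

First let $X\ge10^5L$, and suppose that $M\le e^{c_1X}/2$. Take $D_1,D_2$ from Lemma~\ref{lem:noise}. We correct their small discrepancies to zero, in the spirit of \cite{AGM03}. Define
\[
g(x):=\sum_{\ell\in\Lambda\cup(-\Lambda)}\big(\wh{D_1}(\ell)-\wh{D_2}(\ell)\big)e^{-2\pi\ii\ell\cdot x}.
\]
This function is real and has mean zero. By Parseval's identity,
\[
\|g\|_1\le\|g\|_2\le\sqrt{2M}\,e^{-c_1X}\le e^{-c_1X/2}\le\eps .
\]
So its positive and negative parts have a common integral $m_0\le\eps/2$. The distributions
\[
D_1'=\frac{D_1+g^-\,dx}{1+m_0},\qquad D_2'=\frac{D_2+g^+\,dx}{1+m_0}
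\]
have equal coefficients on $\Lambda$. They form a spike pair, because
\[
D_1'(\{0\})-D_2'(\Ball(0,\ed))\ge\tfrac89\big(2\eps-\eps^8-\eps/2\big)>\eps .
\]
This contradiction shows that $M>e^{c_1X}/2\ge e^{c_1\Gamma/2}/2$.

Now let $X<10^5L$, so that $\Gamma=O(L)$, and assume $\eps\ge2^{-d}$. If $d<70$, then $\Gamma=O(1)$, and $M\ge1$ suffices. If $d\ge70$, then $V_0\le2^{-d}\le\eps$ by \eqref{eq:vol}. Put $\Lambda'=\Lambda\cup(-\Lambda)\cup\{0\}$. The measure
\[
\frac{\delta_0}{|\Lambda'|}+\Big(1-\frac1{|\Lambda'|}\sum_{\ell\in\Lambda'}e^{2\pi\ii\ell\cdot x}\Big)dx
\]
is a distribution, and it has the same coefficients on $\Lambda$ as the uniform distribution. The two cannot form a spike pair, so $1/|\Lambda'|\le V_0+\eps\le2\eps$. Thus $M\ge|\Lambda'|/3\ge e^L/6$. This completes the proof of Theorem~\ref{thm:lower}. \qed

\section{An algorithm for heavy hitter reconstruction}\label{sec:alg}

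It remains to prove Theorem~\ref{thm:alg}. We work with exact real arithmetic, and we treat elementary functions, Poisson sampling and symmetric eigendecomposition as polynomial-time primitives. The values $\wt D(\ell)$ are arbitrary fixed numbers within $\kappa$ of $\wh D(\ell)$.

\subsection{Setup and estimation}

Keep $K,J,\eta$ from Section~\ref{sec:upper}, and set
\[
Q:=\frac1J\sum_{j=1}^JK^j,\qquad\gamma:=\frac{\eta^2}{36J},\qquad r:=\sqrt{\ln(1/\gamma)},\qquad\beta:=\gamma^{60}.
\]
Both $\gamma$ and $\beta$ are $\eps^{\Theta(1)}$. We use the same symbols $K,Q$ for these kernels on $\T^k$, for each $k\le d$.

Embed $\T^k$ in $\C^k=\R^{2k}$ by $\iota(x)=(e^{2\pi\ii x_i}/(8\ed))_{i\le k}$. In this section, \emph{distance} means $|\iota(x)-\iota(y)|$. We have
\[
K(x-y)=e^{-|\iota(x)-\iota(y)|^2},\qquad Q(x-y)=\psi\big(|\iota(x)-\iota(y)|^2\big),\qquad\psi(s):=\frac1J\sum_{j=1}^Je^{-js}.
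\]
On $[0,\infty)$ the function $\psi$ is decreasing, $J$-Lipschitz and at most $e^{-s}$. In particular, $Q(x-y)\le\gamma$ at distances of at least $r$.

Let $\nu$ be any distribution whose coefficients on $\Lambda_T$ are available with noise $\kappa$. Let $\nu_k$ be its marginal on the first $k$ coordinates. The coefficients of $\nu_k$ are among those of $\nu$. For a center $x^\circ\in\T^k$, write $b=b(y)=\iota(y)-\iota(x^\circ)\in\R^{2k}$ and
\[
\Sigma:=\int bb^{\top}e^{-|b|^2}\,d\nu_k(y).
\]
This matrix is positive semidefinite and has trace at most $1/e$.

\begin{lemma}\label{lem:est}
Under the hypotheses of Theorem~\ref{thm:alg}, we can estimate $(Q*\nu_k)(x^\circ)$ to within $\beta$, and $\Sigma$ to within $\beta$ in operator norm. For failure probability $p\le1/2$ this takes time $e^{O(\Gamma)}\poly(2d/\ed)\ln(1/p)$.
\end{lemma}

\begin{proof}
After a translation we may assume $x^\circ=0$. Apply Lemma~\ref{lem:scheme} in dimension $k$, with $\sigma=\sqrt J/(4\ed)$ and $H=\ln(C'/\beta)=O(L)$ for a large constant $C'$. Then $W=e^{O(\Gamma)}$. For large $C$ the lemma is applicable and $W\kappa\le e^{-H}$. Its rates and weights are explicit, and there are $O(\Gamma)$ of them.

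By \eqref{eq:approx}, $\E[A\,\wt\nu_k(\xi)]$ is within $3e^{-H}$ of $\int G_\lambda\,d\nu_k$. Sampling therefore estimates each $\int K^j\,d\nu_k$, which proves the first claim.

For the matrix, take $\lambda=1/(16\ed^2)$ and $\mu=\lambda/4$. Then $b_i=\sqrt\mu\,(e^{2\pi\ii y_i}-1)$ and $\phi_i:=\phi_\lambda(y_i)=e^{-|b_i|^2}$. Fix a unit vector $v\in\C^k=\R^{2k}$, and write $\langle v_i,b_i\rangle=\operatorname{Re}(\bar v_ib_i)$. For complex $t,z$ define
\[
g_y(t,z):=\prod_{i=1}^k\big(1-t+t\phi_ie^{z\langle v_i,b_i\rangle}\big).
\]
Then $v^\top\Sigma v=\int\partial_z^2g_y(1,0)\,d\nu_k(y)$.

\emph{Step 1: a bound on the disc.} Let $|t-1|=|z|=1$. The function $s^2e^{2s-s^2}/(1-e^{-s^2})$ is bounded on $s>0$, say by $C_0^2$. Taking $s=|b_i|$ gives
\[
\phi_i\big|e^{z\langle v_i,b_i\rangle}-1\big|\le|v_i|\,s\,e^{s-s^2}\le C_0|v_i|\sqrt{\phi_i(1-\phi_i)}.
\]
Put $Y_i=|t|\sqrt{\phi_i(1-\phi_i)}$. Direct expansion gives $|1-t+t\phi_i|^2=1-Y_i^2$. So the $i$th factor of $g_y$ has modulus at most
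\[
\sqrt{1-Y_i^2}+C_0|v_i|Y_i\le\sqrt{1+C_0^2|v_i|^2}.
\]
Hence $|g_y(t,z)|\le e^{C_0^2/2}$. By Cauchy's estimate, the polynomial $t\mapsto\partial_z^2g_y(t,0)$ is $O(1)$ on the circle $|t-1|=1$.

\emph{Step 2: a Fourier representation.} For $\alpha\in\C$ let $f(\alpha,N)=e^{-\alpha\sqrt\mu/2}\big(1+\alpha/(2\sqrt\mu)\big)^N$. If $N$ is Poisson with mean $\mu$ and $|u|=1$, then
\[
\E[f(\alpha,N)u^N]=e^{(\mu+\alpha\sqrt\mu/2)(u-1)},\qquad\E|f(\alpha,N)|^2=e^{|\alpha|^2/4}.
\]
Using the variables $I,N_i^\pm$ that define $\xi^{\lambda,t}$, set
\[
R(z):=\prod_{i\in I}f(z\bar v_i,N_i^+)\,f(zv_i,N_i^-).
\]
For $t\in[0,1]$, the two identities give
\[
\E\big[R(z)e^{2\pi\ii\xi^{\lambda,t}\cdot y}\big]=g_y(t,z),\qquad\E|R(z)|^2\le e^{|z|^2/2}.
\]
Cauchy's formula on $|z|=1$ then yields
\[
\E\big[R''(0)e^{2\pi\ii\xi^{\lambda,t}\cdot y}\big]=\partial_z^2g_y(t,0),\qquad\E|R''(0)|^2=O(1).
\]
Moreover, $R''(0)$ is a quadratic form $v^\top Sv$ in $v\in\R^{2k}$. The complex symmetric matrix $S$ is computable from $I$ and the $N_i^\pm$.

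\emph{Step 3: the estimator.} Let $\Sigma'=\operatorname{Re}\E[A\,S\,\wt\nu_k(\xi)]$, with $(A,\xi)$ as in \eqref{eq:pair}, and consider $v^\top\Sigma'v$. Replacing $\wt\nu_k$ by $\wh{\nu_k}$ changes it by $O(W\kappa)$. Removing the indicator from $A$ changes it by $O(e^{-H})$, by Cauchy--Schwarz and Lemma~\ref{lem:scheme}(ii). What remains is
\[
\int\sum_jw_j\,\partial_z^2g_y(t_j,0)\,d\nu_k(y).
\]
By Step~1 and Lemma~\ref{lem:scheme}(i), this is within $O(e^{-H})$ of $v^\top\Sigma v$. Since $v$ was arbitrary, $\|\Sigma'-\Sigma\|\le\beta/2$ for large $C'$.

By polarization, each entry of $A\,S\,\wt\nu_k(\xi)$ has second moment $O(W^2)$. A median of means therefore estimates every entry of $\Sigma'$ to within $\beta/(4d)$ in the stated time. This adds at most $\beta/2$ to the operator norm.
\end{proof}

In what follows we assume that all these estimates succeed.

\subsection{Covering the heavy points}

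For $x,x'\in\T^k$ define
\[
F_k(x):=(Q*\nu_k)(x),\qquad\Delta_k(x,x'):=\int|Q(x-y)-Q(x'-y)|\,d\nu_k(y).
\]
Call $x$ \emph{heavy} if $F_k(x)\ge8\gamma$. Below, $U$ denotes a bound of the form $(2d/\ed)^{\poly(1/\eps)}$.

\begin{lemma}[Local cover]\label{lem:local}
Given $x^\circ\in\T^k$ and the estimate $\wt\Sigma$ of its matrix $\Sigma$, we can compute in time $U$ a list with the following property. For every $x$ within distance $5r$ of $x^\circ$, the list contains a point $x'$ with $\Delta_k(x,x')\le2\gamma$.
\end{lemma}

\begin{proof}
Let $\Pi$ project onto the eigenvectors of $\wt\Sigma$ with eigenvalue greater than $2\beta$. By Weyl's inequality and the trace bound, its rank is at most $1/\beta$. Since $\|\wt\Sigma\|\le1$,
\begin{equation}\label{eq:quad}
v^\top\Sigma v\le|\Pi v|^2+3\beta|v|^2\qquad(v\in\R^{2k}).
\end{equation}
For $a=\iota(x)-\iota(x^\circ)$, let $s(x)=(|a|^2,\Pi a)$, with $\Pi a$ written in an orthonormal basis of the range of $\Pi$. This vector has at most $1+1/\beta$ entries. It has the form $\sum_is_i(x_i)$, where each entry of each $s_i$ is bounded by $O(\ed^{-2})$ and is $O(\ed^{-2})$-Lipschitz.

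Let $\zeta$ be a small constant multiple of $\beta^2/d$. Restrict each $x_i$ to a grid of spacing about $\zeta\ed^2$, and round the entries of $s_i(x_i)$ to multiples of $\zeta$. There are at most $(2d/(\ed\beta))^{O(1/\beta)}$ possible partial sums of the rounded vectors. Dynamic programming over the coordinates therefore finds, in time $U$, one point for each attainable total. These points form the list.

For every $x$, some listed point $x'$ has each entry of $s(x')$ within $O(d\zeta)$ of that of $s(x)$. Hence $|s(x)-s(x')|\le\beta$. Suppose that $|a|\le5r$. Then $a'=\iota(x')-\iota(x^\circ)$ has $|a'|\le6r$, and \eqref{eq:quad} gives
\[
(a-a')^\top\Sigma(a-a')\le\beta^2+363\beta r^2\le\gamma^{58}.
\]
Where $|b(y)|>7r$, both kernel values in $\Delta_k(x,x')$ lie in $[0,\gamma]$. Elsewhere we have $1\le\gamma^{-49}e^{-|b|^2}$ and
\[
|Q(x-y)-Q(x'-y)|\le J\big||a-b|^2-|a'-b|^2\big|\le J\big(\beta+2|\langle a-a',b\rangle|\big).
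\]
By Cauchy--Schwarz and $J\le1/\gamma$,
\[
\Delta_k(x,x')\le\gamma+J\big(\beta+2\sqrt{\gamma^{-49}\gamma^{58}}\big)\le2\gamma.\qedhere
\]
\end{proof}

\begin{lemma}[Global cover]\label{lem:global}
Using time $U$ and $U$ calls to Lemma~\ref{lem:est}, we can compute a list $\mathcal X_d\subseteq\T^d$ such that every heavy $x\in\T^d$ has some $x'\in\mathcal X_d$ with $\Delta_d(x,x')\le2\gamma$.
\end{lemma}

\begin{proof}
We construct sets $\mathcal C_k\subseteq\T^k$, of size at most $1/\gamma$, such that every heavy point of $\T^k$ is within distance $4r$ of $\mathcal C_k$. The set $\mathcal C_0$ contains just the empty vector.

Given $\mathcal C_{k-1}$, extend each of its points by each of $\lceil1/\ed\rceil$ equally spaced values of the $k$th coordinate. Let $\mathcal X_k$ be the union of the lists that Lemma~\ref{lem:local} produces at these centers. Retain the points of $\mathcal X_k$ whose estimated value of $F_k$ is at least $5\gamma$. Let $\mathcal C_k$ be a maximal subset of the retained points with pairwise distances greater than $2r$.

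A retained point has $F_k\ge4\gamma$, so $\nu_k$ puts mass at least $3\gamma$ within distance $r$ of it. These neighborhoods are disjoint for the points of $\mathcal C_k$. Hence $|\mathcal C_k|\le1/\gamma$.

Let $x\in\T^k$ be heavy. Deleting a coordinate cannot increase distances, so $(x_1,\dots,x_{k-1})$ is heavy too. Thus $x$ is within $4r+1\le5r$ of one of the centers, and some $x'\in\mathcal X_k$ has $\Delta_k(x,x')\le2\gamma$. This point is retained, because $F_k(x')\ge6\gamma$.

The point $x'$ is also within distance $2r$ of $x$. Otherwise $\min\{Q(x-y),Q(x'-y)\}\le\gamma$ for every $y$, which would give $F_k(x)\le\Delta_k(x,x')+\gamma\le3\gamma$. By maximality, $x'$ is within $2r$ of $\mathcal C_k$, and so $x$ is within $4r$ of $\mathcal C_k$. This completes the induction, and the list $\mathcal X_d$ has the required property.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:alg}}

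We choose points $x_1,x_2,\dots\in\T^d$, starting with an arbitrary $x_1$. Let $D_n=\frac1n\sum_{j\le n}\delta_{x_j}$ and $h_n=Q*(D-D_n)$. We first show how to find $x_{n+1}$ with
\begin{equation}\label{eq:greedy}
h_n(x_{n+1})\ge\max h_n-34\gamma .
\end{equation}

Apply Lemma~\ref{lem:global} to $\nu=(D+D_n)/2$, and add $O(\ln(1/\gamma))$ uniformly random points to the resulting list. Note that $|h_n|\le2F_d$ and $|h_n(x)-h_n(x')|\le2\Delta_d(x,x')$. There are two cases.
\begin{itemize}
\item If $\max h_n\ge16\gamma$, then the maximizer is heavy. So some listed point has value at least $\max h_n-4\gamma$.
\item If $\max h_n<16\gamma$, we use the fact that $h_n$ has mean zero over the torus. By Markov's inequality, each random point has value at least $-16\gamma\ge\max h_n-32\gamma$ with probability at least $1/2$. All of them fail with probability at most $\gamma/400$.
\end{itemize}
Estimating $h_n$ to within $\gamma$ on the list and taking the best point gives \eqref{eq:greedy}.

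Equip signed measures with the positive semidefinite form $\langle\mu,\mu'\rangle_Q=\iint Q(x-y)\,d\mu(x)\,d\mu'(y)$, and let $\mu_n=n(D-D_n)$. Since $0\le Q\le1$, we have $\|D-\delta_x\|_Q^2\le2$ for every $x$. So by \eqref{eq:greedy},
\[
\|\mu_{n+1}\|_Q^2\le\|\mu_n\|_Q^2+2n\Big(\int h_n\,dD-h_n(x_{n+1})\Big)+2\le\|\mu_n\|_Q^2+68\gamma n+2 .
\]
Summing gives $\|D-D_n\|_Q^2\le34\gamma+2/n$. We stop at $n=\lceil1/\gamma\rceil$ and output $D'=D_n$. Then $\|D-D'\|_Q^2\le36\gamma=\eta^2/J$.

The coefficients of $K^j$ are nonnegative and sum to $1$. By Cauchy--Schwarz, for every $j\le J$,
\[
\|K^j*(D-D')\|_\infty^2\le\sum_\ell\wh{K^j}(\ell)\,\big|\wh D(\ell)-\wh{D'}(\ell)\big|^2\le J\,\|D-D'\|_Q^2\le\eta^2 .
\]
Lemma~\ref{lem:kernel} now gives $\dHH(D,D')\le\eps$.

Altogether there are $(2d/\ed)^{\poly(1/\eps)}$ calls to Lemma~\ref{lem:est}. We run each with failure probability $1/200$ divided by this number. The total failure probability is then at most $0.01$, and the running time is $e^{O(\Gamma)}(2d/\ed)^{\poly(1/\eps)}$. \qed

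\begin{thebibliography}{BMTW19}

\bibitem[AGM03]{AGM03} N.~Alon, O.~Goldreich and Y.~Mansour. Almost $k$-wise independence versus $k$-wise independence. \emph{Information Processing Letters}, 2003.

\bibitem[BBK+24]{BBK24} A.~Bakshi, J.~Bostanci, W.~Kretschmer, Z.~Landau, J.~Li, A.~Liu, R.~O'Donnell and E.~Tang. Learning the closest product state. arXiv:2411.04283, 2024.

\bibitem[BMTW19]{BMTW19} A.~Bogdanov, N.~S.~Mande, J.~Thaler and C.~Williamson. Approximate degree, secret sharing, and concentration phenomena. arXiv:1906.00326, 2019.

\bibitem[CDH+25]{CDH} X.~Chen, A.~De, Y.~Huang, S.~Nadimpalli, R.~A.~Servedio and T.~Yang. Model-agnostic distribution recovery in high dimension via Fourier measurements. arXiv:2511.07846, 2025.

\bibitem[CF14]{CF14} E.~J.~Cand\`es and C.~Fernandez-Granda. Towards a mathematical theory of super-resolution. \emph{Communications on Pure and Applied Mathematics}, 2014.

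\bibitem[CWS10]{CWS10} Y.~Chen, M.~Welling and A.~Smola. Super-samples from kernel herding. In \emph{UAI}, 2010.

\bibitem[DOS20]{DOS20} A.~De, R.~O'Donnell and R.~A.~Servedio. Sharp bounds for population recovery. \emph{Theory of Computing}, 2020.

\bibitem[DRWY12]{DRWY12} Z.~Dvir, A.~Rao, A.~Wigderson and A.~Yehudayoff. Restriction access. In \emph{ITCS}, 2012.

\bibitem[GBKT17]{GBKT17} R.~Gribonval, G.~Blanchard, N.~Keriven and Y.~Traonmilin. Compressive statistical learning with random feature moments. arXiv:1706.07180, 2017.

\bibitem[HK15]{HK15} Q.~Huang and S.~M.~Kakade. Super-resolution off the grid. In \emph{NIPS}, 2015.

\bibitem[HV19]{HV19} X.~Huang and E.~Viola. Approximate degree-weight and indistinguishability. ECCC TR19-085, revision 2, 2020.

\bibitem[LLM+19]{LLM19} J.~C.~H.~Lee, J.~Li, C.~Musco, J.~M.~Phillips and W.~M.~Tai. Finding the mode of a kernel density estimate. arXiv:1912.07673, 2019.

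\bibitem[Moi15]{Moi15} A.~Moitra. Super-resolution, extremal functions and the condition number of Vandermonde matrices. In \emph{STOC}, 2015.

\bibitem[MS13]{MS13} A.~Moitra and M.~Saks. A polynomial time algorithm for lossy population recovery. In \emph{FOCS}, 2013.

\bibitem[PSW17]{PSW17} Y.~Polyanskiy, A.~T.~Suresh and Y.~Wu. Sample complexity of population recovery. In \emph{COLT}, 2017.

\bibitem[RR07]{RR07} A.~Rahimi and B.~Recht. Random features for large-scale kernel machines. In \emph{NIPS}, 2007.

\bibitem[STT12]{STT12} R.~A.~Servedio, L.-Y.~Tan and J.~Thaler. Attribute-efficient learning and weight-degree tradeoffs for polynomial threshold functions. In \emph{COLT}, 2012.

\bibitem[WY19]{WY19} Y.~Wu and P.~Yang. Chebyshev polynomials, moment matching, and optimal estimation of the unseen. \emph{Annals of Statistics}, 2019.

\end{thebibliography}

\end{document}
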